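\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Positivity of the Lee class]{Positivity of the Lee class and jumps of
Morse-Novikov cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lee class of every compact locally conformally K\"ahler (LCK)
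manifold is nef. The same holds for locally conformally symplectic forms which
are close enough to being compatible, so a strict LCK manifold is never a limit
of balanced or strongly Gauduchon manifolds. We then prove an alternative, valid
in every dimension and rank. Either every relatively compact open subset of the
K\"ahler cover carries a strictly plurisubharmonic function, or the manifold
behaves like an Inoue surface: its second Morse-Novikov cohomology jumps at the
Lee class, the LCK form is not exact, and no other multiple of the Lee class is
the Lee class of an LCK metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed one-form $\theta$ on a compact manifold $M$ defines the differential
$d_\theta=d-\theta\wedge\cdot$, whose cohomology $H^\bullet_\theta(M)$ is the
\emph{Morse-Novikov cohomology}. It is computed by a finite cochain complex whose
coefficients depend analytically on $[\theta]$. Hence $\dim H^2_{t\theta}(M)$ is
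constant for $t$ outside a discrete subset of $\R$, and is larger on that subset.
We say that $H^2$ \emph{jumps at} $\theta$ if $t=1$ is one of these exceptional
values.

A locally conformally K\"ahler (LCK) form is a positive $(1,1)$-form $\omega$
with $d_\theta\omega=0$. For surfaces, two phenomena govern the possible Lee
classes $[\theta]$. The first is a sign condition, found by Apostolov and
Dloussky \cite{ad1}. The second is rigidity. Otiman \cite{ot} showed that on the
Inoue surfaces $H^2$ jumps at the Lee class and no LCK form is exact, and that
$\mathcal S^0$ has a single Lee class (for $\mathcal S^\pm$ see \cite{ad1}).
Conversely, by \cite{ad2}, an LCK surface with $b_1=1$ and a single Lee class is
an Inoue surface up to blow-ups. We study both phenomena on arbitrary compact LCK
manifolds.

The sign condition was extended to all dimensions only recently. Ornea and
Verbitsky \cite{ov} conjectured that the Bott-Chern class of $d^c\theta$ is
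pseudoeffective. This was proved by Gentili and Otiman \cite{go} and by Pan,
Sheng and You \cite{psy}. We prove that \emph{this class is nef}
(Theorem~\ref{nef}). In general it has no smooth semipositive representative, so
this is the best one can expect. Our theorem also applies to taming forms with
small $(2,0)$-part. It therefore survives small deformations of the complex
structure, although the LCK condition itself does not \cite{bel}. The proof
extends the method of \cite{go} to degenerate and non-compatible forms, and then
uses P\u aun's induction on subvarieties \cite{pa,dp}.

Our second result identifies the source of the rigidity. We prove that
\emph{if $H^2$ does not jump at the Lee class, then every relatively compact open
subset of the K\"ahler cover carries a strictly plurisubharmonic function}
(Theorem~\ref{main}). The same conclusion holds if the LCK form is exact, or if a
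smaller positive multiple of $[\theta]$ is the Lee class of a taming form. The
hypothesis on $H^2$ is purely topological, and fails only for a discrete set of
classes on each line. No assumption is made on the rank of $[\theta]$. The proof
adapts the mass concentration method of Demailly and P\u aun \cite{dp}, in the
form due to Chiose \cite{ch} and Popovici \cite{po2}, to the incomplete K\"ahler
cover. The new points are a conservation law for Monge-Amp\`ere masses on this
cover, and an obstacle problem which draws the mass from its large end.

These results fall short of a classification. We do not describe the manifolds on
either side of the alternative, we do not claim that the two sides exclude each
other, and in dimension at least three we do not remove the smallness assumption
from Theorem~\ref{nef}.

Section 2 fixes the terminology. Section 3 proves that the Lee class is nef.
Section 4 constructs plurisubharmonic functions on the K\"ahler cover. Section 5
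gives applications to deformations, submanifolds and entire curves, and returns
to the Inoue surfaces.

\section{Locally conformally symplectic and locally conformally K\"ahler
manifolds}

Throughout, $M$ is a compact connected complex manifold of dimension $n\geq2$. We
put $d^c=i(\bar\partial-\partial)$ and abbreviate plurisubharmonic to psh.

\begin{definition}
A \emph{taming form} with Lee form $\theta$ is a real two-form
$F=\omega+\sigma+\bar\sigma$, with $\omega$ a positive $(1,1)$-form and $\sigma$
of type $(2,0)$, such that $d\theta=0$ and $dF=\theta\wedge F$. It is
\emph{$\delta$-compatible} if $|\sigma|_\omega\leq\delta$ everywhere. It is
\emph{LCK} if $\sigma=0$, and \emph{strict} if $\theta$ is not exact.
\end{definition}

The form $e^{-v}F$ is again $\delta$-compatible, with Lee form $\theta-dv$. As in
\cite{ad1}, we write $\mathcal C(M)\subset\mathcal T(M)\subset H^1(M,\R)$ for the
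sets of Lee classes of LCK forms and of taming forms.

Locally $\theta=-d\tau$, and
$$\eta:=d^c\theta=dd^c\tau$$
is a global exact $(1,1)$-form. Its Bott-Chern class depends only on $[\theta]$.

\begin{definition}
The class $[\theta]$ is \emph{pseudoeffective} if $\eta+dd^cv\geq0$ for some
quasi-psh function $v$. It is \emph{nef} if for every $\epsilon>0$ there is a
smooth $v$ with $\eta+dd^cv\geq-\epsilon\omega$.
\end{definition}

Nef classes are pseudoeffective, by compactness of normalized quasi-psh
functions. The Morse-Novikov cohomology enters through the following standard
observation (compare \cite{goto}).

\begin{lemma}\label{deform}
Let $\omega$ be an LCK form with Lee form $\theta$, and let $\theta_a$ be a smooth
family of closed one-forms with $\theta_0=\theta$. Assume that $\omega$ is
$d_\theta$-exact, or that $\dim H^2_{\theta_a}(M)$ is constant near $a=0$. Then
there are $d_{\theta_a}$-closed two-forms $F_a$ which tend uniformly to $\omega$
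as $a\to0$.
\end{lemma}

\begin{proof}
Write $\omega=h_0+d_\theta\zeta$, with $h_0$ harmonic for the Laplacian of
$d_\theta$. In the first case $h_0=0$ and we put $h_a=0$. In the second case the
harmonic spaces form a smooth bundle, by the theorem of Kodaira and Spencer, and
we extend $h_0$ to a section $h_a$. Take $F_a=h_a+d_{\theta_a}\zeta$.
\end{proof}

\section{The Lee class is nef}

\begin{theorem}\label{nef}
There is $\delta_n>0$, depending only on $n$, such that the Lee class of every
$\delta_n$-compatible taming form on $M$ is nef. In particular, the Lee class of
every compact LCK manifold is nef. If the form is strict, the Bott-Chern class of
$\eta$ is nonzero.
\end{theorem}

We use two known results. Let $X$ be a compact connected complex manifold of
dimension $d\geq2$, and $\eta$ a smooth closed real $(1,1)$-form on $X$.

\begin{enumerate}
\item[(L)] (Lamari \cite{la}) If $\eta+dd^cv\geq0$ has no quasi-psh solution, then
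$\int_X\eta\wedge\kappa^{d-1}<0$ for some Gauduchon metric $\kappa$.
\item[(GO)] (\cite[Lemmas 4.1 and 5.2]{go}) Let $g$ be a Hermitian form such that
the smallest eigenvalue $\lambda_{\min,g}(\eta)$ is negative everywhere. Then
$\lambda_{\min,g}(\eta+dd^cv)+e^{-v}=0$ has a continuous viscosity solution $v$.
The current $Q=\eta+dd^cv+e^{-v}g$ is positive, and $Q^d=0$ in the sense of
Bedford and Taylor.
\end{enumerate}
In (GO), the left hand side of the equation is nonnegative on smooth functions
touching $v$ from above, and nonpositive on those touching it from below.

\subsection{Pseudoeffectivity on subvarieties}

\begin{proposition}\label{psef}
Let $F$ be $\delta$-compatible with $\delta\leq\delta_n$. Let $\pi:X\to M$ be a
holomorphic map from a compact connected manifold of dimension $d\geq1$ which is
an immersion at some point. Then $\pi^*\eta+dd^cv\geq0$ for some quasi-psh
function $v$ on $X$.
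\end{proposition}

\begin{proof}
If $d=1$, the exact form $\pi^*\eta$ is $dd^c$-exact. Let $d\geq2$, and omit
$\pi^*$ from the notation. On $X$ we have $\omega\geq0$, $\int_X\omega^d>0$, and
$\eta\geq-C_0\omega$ for some $C_0>0$.

Assume that the conclusion fails, and take $\kappa$ as in (L). As $\kappa$ is
Gauduchon, there is a smooth $h$ with $(\eta+dd^ch)\wedge\kappa^{d-1}<0$
everywhere. For $0<\epsilon<1$ put $\omega_\epsilon=\omega+\epsilon\kappa$. Apply
(GO) to $\eta+dd^ch$ and $g=e^{-h}\omega_\epsilon$, and add $h$ to the solution.
We get a continuous viscosity solution $v_\epsilon$ of
$\lambda_{\min,\omega_\epsilon}(\eta+dd^cv)+e^{-v}=0$, with
$$Q=\eta+dd^cv_\epsilon+e^{-v_\epsilon}\omega_\epsilon\geq0,\qquad Q^d=0.$$
At a minimum point of $v_\epsilon$ we have $e^{-v_\epsilon}\leq C_0$. At a maximum
point of $v_\epsilon-h$ we have
$\eta+dd^ch+e^{-v_\epsilon}\omega_\epsilon\geq0$, and wedging with $\kappa^{d-1}$
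bounds $e^{-v_\epsilon}$ from below there. Thus $|v_\epsilon|\leq C$. Here and
below, $C$ and the constants in $O(\epsilon)$ do not depend on $\epsilon$.

By the regularization theorem of B\l ocki and Ko\l odziej \cite{bk} and Dini's
theorem, $v_\epsilon$ is a uniform limit of smooth functions $v$ for which
$$P:=\eta+dd^cv+e^{-v}\omega\geq-C\epsilon\kappa .$$
Let $G=\tau+v$; the forms $dG$ and $dd^cG$ are globally defined. The
Chern-Levine-Nirenberg inequalities bound the integrals
$$\int_X(P+C\epsilon\kappa)^p\wedge\kappa^{d-p},\qquad
\int_X dG\wedge d^cG\wedge(P+C\epsilon\kappa)^p\wedge\kappa^{d-1-p}$$
independently of $\epsilon$. So in all the integrals below we may treat $P$ as
semipositive, at the cost of an error $O(\epsilon)$. Monge-Amp\`ere products are
continuous under uniform convergence, so for $v$ close to $v_\epsilon$,
\begin{equation}\label{small}
\int_XP^d=\int_X(Q-\epsilon e^{-v_\epsilon}\kappa)^d+O(\epsilon)=O(\epsilon).
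\end{equation}

Put $\alpha=e^{-v}F=\omega_v+\sigma_v+\bar\sigma_v$ and
$A=dd^cG+\alpha=P+\sigma_v+\bar\sigma_v$. Define
$$a_r=\int_XA^r\wedge\alpha^{d-r},\qquad b_r=\int_XP^r\wedge\omega_v^{d-r}.$$
Since $dA=d\alpha=-dG\wedge\alpha$, Stokes' theorem gives, for $0\leq r<d$,
\begin{equation}\label{stokes}
a_{r+1}-a_r=\int_XdG\wedge d^cG\wedge
\left(rA^{r-1}\wedge\alpha^{d-r}+(d-1-r)A^r\wedge\alpha^{d-1-r}\right).
\end{equation}
For $\sigma=0$ and $\omega>0$, this is the identity used in \cite[Lemma 2.1]{go}.

The forms $A$ and $\alpha$ have the same $(2,0)$-part. Hence the component of
type $(q,q)$ of any product of $q$ factors $A$ or $\alpha$ is a combination, with
nonnegative coefficients, of the forms
$(\sigma_v\wedge\bar\sigma_v)^j\wedge P^p\wedge\omega_v^{q-p-2j}$. Moreover,
$$0\leq(\sigma_v\wedge\bar\sigma_v)^j\leq c_n\delta^{2j}\omega_v^{2j}$$
in the sense of weak positivity, because this holds on $M$ and is preserved by
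pull-back. It follows that the right hand side of \eqref{stokes} is at least
$-O(\epsilon)$, and that for $\delta\leq1$
$$b_r\leq a_r+O(\epsilon)\leq a_d+O(\epsilon)
\leq b_d+c_n'\delta^2\max_p b_p+O(\epsilon).$$
Choose $\delta_n\leq1$ with $c_n'\delta_n^2\leq\frac12$. By \eqref{small} we get
$\max_pb_p=O(\epsilon)$. But $b_0=\int_Xe^{-dv}\omega^d$ is bounded away from
zero, which is a contradiction for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{nef}}
Fix $\epsilon>0$. We show, by induction on $\dim Z$, that for every analytic
subset $Z\subset M$ there is a smooth function $f_Z$ on $M$ such that
$$\eta+dd^cf_Z+\epsilon\omega>0\quad\text{near }Z.$$
The case $Z=M$ gives nefness. The gluing is the one of \cite{pa} and
\cite[Proposition 3.3]{dp}. There is nothing to prove for finite sets.

Let $\pi:X\to Z_i$ be a resolution, by blow-ups with smooth centres, of a
component of $Z$ of maximal dimension. Fix a Hermitian form $\kappa$ on $X$.
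There is a function $\psi$, smooth except for logarithmic poles along the
exceptional divisor, with $\pi^*\omega+dd^c\psi\geq c\kappa$ for some $c>0$. By
Proposition~\ref{psef} and Demailly's regularization theorem \cite{de}, there is
a function $\varphi_i$ with analytic singularities such that
$\pi^*\eta+dd^c\varphi_i\geq-\frac{c\epsilon}3\kappa$. Then
$$\pi^*\eta+dd^c\left(\varphi_i+\tfrac\epsilon3\psi\right)
\geq-\tfrac\epsilon3\pi^*\omega.$$

Let $Y\subset Z$ be the union of the singular locus of $Z$, its components of
lower dimension, and the images of all these poles and exceptional divisors. Then
$\dim Y<\dim Z$. Add to the functions $\varphi_i+\frac\epsilon3\psi$ a small
multiple of a quasi-psh function on $M$ which has logarithmic poles along $Y$ and
is smooth elsewhere. We obtain a smooth function $\varphi$ on $Z\setminus Y$,
tending to $-\infty$ at $Y$, with $\eta+dd^c\varphi+\epsilon\omega>0$ on the
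tangent bundle of $Z\setminus Y$.

For large $C$, the regularized maximum of $\varphi$ and $f_Y-C$ equals $f_Y-C$
near $Y$, and equals $\varphi$ outside the neighbourhood of $Y$ on which $f_Y$
satisfies the required inequality. So it satisfies that inequality on the tangent
bundle of $Z\setminus Y$. Extend it smoothly to $M$, keeping it equal to $f_Y-C$
near $Y$. Finally, add a large multiple of $\chi\cdot\operatorname{dist}(\cdot,Z)^2$,
where $\chi\geq0$ is a cut-off function supported near a large compact part of
$Z\setminus Y$. This gives positivity in the normal directions and completes the
induction.

For the last assertion, suppose that $\eta+dd^cv=0$ with $v$ smooth. Formula
\eqref{stokes} on $M$, with $r=0$, gives
$\int_MdG\wedge d^cG\wedge\alpha^{n-1}=0$. The $(n-1,n-1)$-part of $\alpha^{n-1}$
is strictly positive. Hence $dG=0$, that is, $\theta=dv$. \qed

\begin{remark}
For $n=2$ no smallness is needed, because $a_2-a_0=b_2-b_0$. This agrees with the
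sign condition of \cite{ad1}. One cannot replace nef by semipositive in
Theorem~\ref{nef}: Kato surfaces are LCK \cite{bru}, but they carry no nonzero
smooth closed semipositive $(1,1)$-form \cite{ct}.
\end{remark}

\section{Plurisubharmonic functions on the K\"ahler cover}

Let $\omega$ be a strict LCK form with Lee form $\theta$. Let $\tM$ be the
smallest covering of $M$ on which $\theta$ is exact, and write $\theta=-d\tau$
there. The deck group $\Gamma$ is isomorphic to $\Z^k$, where $k\geq1$ is the
\emph{rank} of $[\theta]$. The form $\Omega=e^\tau\omega$ is K\"ahler, and
$$\tau\circ\gamma=\tau+\ell(\gamma),\qquad\gamma^*\Omega=e^{\ell(\gamma)}\Omega$$
for an injective homomorphism $\ell:\Gamma\to\R$.

\begin{definition}
We call $\tM$ \emph{generically Stein} if every relatively compact open subset
carries a strictly psh function. By this we mean a locally integrable function
$u$, possibly with poles, such that $dd^cu\geq\Omega$ as currents.
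\end{definition}

\begin{theorem}\label{main}
Let $(M,\omega,\theta)$ be a compact strict LCK manifold. Either $\tM$ is
generically Stein, or all of the following hold:
\begin{enumerate}
\item $s[\theta]\notin\mathcal T(M)$ for $0<s<1$;
\item $\mathcal C(M)\cap\R[\theta]=\{[\theta]\}$;
\item $H^2$ jumps at $\theta$;
\item no LCK form with Lee form $\theta$ is $d_\theta$-exact.
\end{enumerate}
\end{theorem}

The theorem follows from a global statement.

\begin{proposition}\label{big}
Assume that $s[\theta]\in\mathcal T(M)$ for some $0<s<1$. For every compact set
$K\subset\tM$ and every $N>0$ there is an $\Omega$-psh function $u$ on $\tM$ such
that $\Omega+dd^cu\geq N\Omega$ in the interior of $K$.
\end{proposition}

Let $F$ be a taming form with Lee form $s\theta$. Then $B=e^{s\tau}F$ is a closed
two-form on $\tM$, and its $(1,1)$-part $\beta$ satisfies
\begin{equation}\label{beta}
C^{-1}e^{(s-1)\tau}\Omega\leq\beta\leq Ce^{(s-1)\tau}\Omega.
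\end{equation}
So $\beta$ is negligible with respect to $\Omega$ where $\tau$ is large. This is
where the hypothesis will be used. We use freely the calculus of Bedford and
Taylor for bounded quasi-psh functions, as presented in \cite{gz}.

\subsection{Means}
A \emph{slab} is a set $\{a\leq\tau\leq b\}$. Slabs are not compact if $k>1$, so
we replace integrals by averages.

Complete $\ell$ to an embedding $(\ell,x):\Gamma\to\R\times\R^{k-1}$ onto a
lattice. Choose a smooth $x:\tM\to\R^{k-1}$ such that $(\tau,x)$ is equivariant;
this map is proper. Fix a relatively compact Borel fundamental domain
$D\subset\tM$. For a fixed large $L$, put
$$\Lambda=\{\gamma\in\Gamma: 0\leq\ell(\gamma)\leq L\},\qquad
\Lambda_X=\{\gamma\in\Lambda:|x(\gamma)|\leq X\}.$$
Then $\#\Lambda_X$ is comparable to $X^{k-1}$ for large $X$.

A current of order zero is \emph{moderate} if it is supported in a slab and its
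masses on the sets $\gamma D$, with respect to $\omega$, are uniformly bounded.
For a moderate measure $\nu$ we define
$$\mean\nu=\lim_X\frac{\nu(\{|x|\leq X\})}{\#\Lambda_X},$$
the limit being taken along a fixed free ultrafilter on the positive integers. If
$\nu\geq0$ is moderate on every slab, $\mean\nu$ is the supremum of its means over
all slabs. For $k=1$ the mean is a constant multiple of the integral.

Inside a slab, the region $\{X\leq|x|\leq X+C\}$ meets $O(X^{k-2})$ translates of
$D$ if $k>1$, and is empty if $k=1$. This has two consequences.
\begin{itemize}
\item If $\Theta$ has degree $2n-1$ and both $\Theta$ and $d\Theta$ are moderate,
then $\mean{d\Theta}=0$.
\item Let $E$ be a relatively compact Borel set whose $\Gamma$-translates overlap
at most $c_E$ times, and let $\nu\geq0$. Then the limit of the average of
$\nu(\gamma E)$ over $\gamma\in\Lambda_X$ is at most $c_E\mean\nu$.
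\end{itemize}
By \eqref{beta} we also have
\begin{equation}\label{vol}
\mean{\one_{\{\tau\leq t\}}\Omega^n}\leq Ce^{nt},\qquad
\mean{\one_{\{\tau\leq t\}}\Omega^{n-1}\wedge\beta}\leq Ce^{(n-1+s)t}.
\end{equation}

\subsection{Conservation of mass}
The next lemma says that no mass escapes through the small end
$\tau\to-\infty$.

\begin{lemma}\label{conserv}
Let $u$ be a bounded $\Omega$-psh function on $\tM$ which vanishes on
$\{\tau\geq R\}$, and put $\Omega_u=\Omega+dd^cu$. Let $\xi=\xi(\tau)$ be a smooth
function with values in $[0,1]$, equal to $1$ for $\tau\leq R+1$ and to $0$ for
$\tau\geq R+2$. Then
$$\mean{\xi\,\Omega_u^n}=\mean{\xi\,\Omega^n},\qquad
\mean{\xi\,\Omega_u^{n-1}\wedge\beta}=\mean{\xi\,\Omega^{n-1}\wedge\beta}.$$
\end{lemma}

\begin{proof}
Let $S$ be one of the closed currents
$$\Omega_u^j\wedge\Omega^{n-1-j}\quad(0\leq j\leq n-1),\qquad
\Omega_u^j\wedge\Omega^{n-2-j}\wedge B\quad(0\leq j\leq n-2).$$
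When $S$ is wedged with a $(1,1)$-form, only the part $\beta$ of $B$ contributes.
By \eqref{vol} and induction on $j$, it suffices to prove that
\begin{equation}\label{step}
\mean{\xi\,\Omega\wedge S}<\infty\quad\Longrightarrow\quad
\mean{\xi\,\Omega_u\wedge S}=\mean{\xi\,\Omega\wedge S}.
\end{equation}
On every complex two-plane the norm of $B$ with respect to $\beta$ is bounded by a
fixed constant. So we have the Cauchy-Schwarz inequality
\begin{equation}\label{cs}
|df\wedge d^cg\wedge S|\leq C\,(df\wedge d^cf\wedge S)^{1/2}
(dg\wedge d^cg\wedge S)^{1/2}.
\end{equation}

Since $[\theta]$ is pseudoeffective, there is a psh function $G$ on $\tM$ such
that $G-\tau$ is $\Gamma$-invariant. Normalize it so that $G\leq\tau-R-2$. For
$T>1$ put
$$\rho=\max(1+G/T,0).$$
This function is psh, vanishes for $\tau\leq R+2-T$, and is at most $1$ on the
support of $\xi$. By the Chern-Levine-Nirenberg inequalities, all the currents to
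which we apply Stokes' theorem below are moderate. The same inequalities show that
$|G|\,\Omega\wedge S$ and $|G|\,\Omega_u\wedge S$ are moderate on every slab.
Since $0\leq1-\rho\leq|G|/T$ on the support of $\xi$, we get, as $T\to\infty$,
\begin{equation}\label{limit}
\mean{\rho^2\xi\,\Omega\wedge S}\to\mean{\xi\,\Omega\wedge S},\qquad
\mean{\rho^2\xi\,\Omega_u\wedge S}\to\mean{\xi\,\Omega_u\wedge S}.
\end{equation}

Put
$$I=\mean{\xi\,d\rho\wedge d^c\rho\wedge S},\qquad
J=\mean{\rho^2\xi\,du\wedge d^cu\wedge S}.$$
As $\rho$ is psh and nonnegative,
$$2I\leq\mean{\xi\,dd^c(\rho^2)\wedge S}
=-\mean{d\xi\wedge d^c(\rho^2)\wedge S}=O(1/T).$$
Indeed, near the support of $d\xi$ we have $u=0$, so $S$ is smooth there, and
$|d\rho|\leq|dG|/T$ with $dG$ locally integrable.

Next, let $C_1=\sup|u|$ and $w=u+C_1\geq0$. Then
$dd^c(w^2)\geq2\,du\wedge d^cu-4C_1\Omega$. Multiply by $\rho^2\xi S$, integrate
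by parts, and use \eqref{cs}. As $du=0$ near the support of $d\xi$, we obtain
$$2J\leq4C_1\mean{\xi\,\Omega\wedge S}+C\sqrt{IJ}.$$
So $J$ stays bounded as $T\to\infty$. Finally,
$$\left|\mean{\rho^2\xi\,dd^cu\wedge S}\right|
=2\left|\mean{\rho\,\xi\,d\rho\wedge d^cu\wedge S}\right|\leq C\sqrt{IJ}\to0.$$
Together with \eqref{limit}, this proves \eqref{step}.
\end{proof}

We denote by $A_u$ the absolutely continuous part of $\Omega_u$. Local convolution
and Fatou's lemma give $\Omega_u^{n-1}\wedge\beta\geq A_u^{n-1}\wedge\beta$.

\begin{lemma}\label{contact}
If $u\leq0$ is $\Omega$-psh, then $A_u=\Omega$ almost everywhere on $\{u=0\}$.
\end{lemma}

\begin{proof}
Almost every $p\in\{u=0\}$ is a density point of this set at which the
matrix-valued measure $dd^cu$ has a Lebesgue derivative. In local coordinates, the
functions $u_r(z)=r^{-2}u(p+rz)$ are nonpositive, vanish at $0$, and have complex
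Hessians uniformly bounded from below. So they form a relatively compact family in
$L^1_{\rm loc}$. They tend to $0$ in measure as $r\to0$, hence in $L^1_{\rm loc}$.
Thus $dd^cu_r\to0$, and the derivative of $dd^cu$ at $p$ is zero.
\end{proof}

\subsection{An obstacle problem}

\begin{lemma}\label{obstacle}
Let $\mu$ be a smooth nonnegative top-degree form, supported in a slab and bounded
with respect to $\omega$, with $\mean\mu=m\geq1$. For every $\lambda>0$ there is a
bounded $\Omega$-psh function $u\leq0$ such that
\begin{enumerate}
\item[(a)] $A_u^n\geq e^{\lambda u}\mu$ almost everywhere;
\item[(b)] $\mean{\one_{\{u<0\}}\Omega^n}\leq m$;
\item[(c)] $\mean{\one_{\{u<0\}}A_u^{n-1}\wedge\beta}\leq Cm^{1-(1-s)/n}$, where
$C$ does not depend on $\mu$ or $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use an envelope of the type studied in \cite{glz1}. Call \emph{subsolution} a
bounded $\Omega$-psh function $w\leq0$ with $\Omega_w^n\geq e^{\lambda w}\mu$.

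To construct one, choose $C_1$ with $e^{-\lambda C_1}\mu\leq\Omega^n$. Take a
smooth function of $\tau$ which increases from $-C_1$ to $0$ on the interval
$[R-1,R]$ and is constant on either side. Its complex Hessian is bounded below by
$-CC_1\omega$, uniformly in $R$. Since $\Omega=e^\tau\omega$, it is a subsolution
for large $R$.

The maximum of two subsolutions is a subsolution. By Choquet's lemma and
continuity along increasing sequences, there is a largest subsolution $u$. It is
bounded, and it vanishes on $\{\tau\geq R\}$.

On the open set $\{u<0\}$ we have $\Omega_u^n=e^{\lambda u}\mu$, by the usual
balayage argument. Namely, on a small ball in this set, replace $u$ by the
solution of this equation with the same boundary values \cite{ce}. The new
function is at least $u$, by the comparison principle. It is still negative if the
ball is small, because $\Omega$ has a local potential of small oscillation. So it
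is a subsolution, and equals $u$.

For a bounded psh function $w$, the inequality $(dd^cw)^n\geq f\,dV$ implies the
linear inequalities
$dd^cw\wedge H^{n-1}\geq(f\,dV/H^n)^{1/n}H^n$ for all constant positive
$(1,1)$-forms $H$ (see \cite{glz2}). Taking absolutely continuous parts, and the
infimum over a countable dense set of $H$, gives (a).

Since $\max(u,0)=0$, Demailly's inequality for the maximum gives
$\Omega_u^n\leq\Omega^n$ on $\{u=0\}$. By Lemma~\ref{conserv},
$$\mean{\one_{\{u<0\}}\Omega^n}\leq\mean{\one_{\{u<0\}}\Omega_u^n}
\leq\mean\mu=m.$$
This is (b).

By Lemma~\ref{contact}, on $\{u=0\}$ we have
$\Omega_u^{n-1}\wedge\beta\geq\Omega^{n-1}\wedge\beta$. Using
Lemma~\ref{conserv} again, and then \eqref{beta}, \eqref{vol} and (b), we get for
every $t$
$$\mean{\one_{\{u<0\}}A_u^{n-1}\wedge\beta}
\leq\mean{\one_{\{u<0\}}\Omega^{n-1}\wedge\beta}
\leq Ce^{(n-1+s)t}+Ce^{(s-1)t}m.$$
The choice $e^{nt}=m$ gives (c).
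\end{proof}

\subsection{Proof of Proposition \ref{big}}
Let $m\geq1$ be a large number, to be chosen in terms of $K$ and $N$ only. Choose
$\gamma_1\in\Gamma$ such that $D_1=\gamma_1D$ has $\Omega$-volume larger than
$3m$. The $\Omega$-psh functions $w\leq0$ on $\tM$ which vanish at some point of
$D_1$ form a relatively compact subset of $L^1_{\rm loc}$. Let $\mathcal P$ be its
closed convex hull. It is compact, and it consists of $\Omega$-psh functions.

Let $\Phi$ be a smooth semipositive $(n-1,n-1)$-form supported in $K$, such that
$\mu_0=\Omega\wedge\Phi$ has mass $1$. We claim that some $w\in\mathcal P$
satisfies
\begin{equation}\label{goal}
\int\Omega_w\wedge\Phi\geq N.
\end{equation}
The left hand side is affine in $w$ and in $\Phi$, and continuous in $w$. So the
minimax theorem will then give a single $w\in\mathcal P$ which satisfies
\eqref{goal} for all such $\Phi$. This is the assertion of the proposition.

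Since $\mathcal P$ is compact, we can choose $\lambda>0$ so small that
\begin{equation}\label{half}
\int\exp\left(\tfrac12\lambda e^Lw\right)\mu_0\geq\tfrac12
\qquad\text{for all }w\in\mathcal P.
\end{equation}
Apply Lemma~\ref{obstacle} to this $\lambda$ and to
$\mu=m\sum_{\gamma\in\Lambda}\gamma_*\mu_0$, which has mean $m$. Let $\Sigma$ be a
slab containing all the sets $\gamma K$ with $\gamma\in\Lambda$. On $\Sigma$ the
forms $\beta$ and $\Omega$ are comparable. By (c) and Lemma~\ref{contact},
$$\mean{\one_\Sigma\,A_u^{n-1}\wedge\Omega}\leq C_Km^{1-(1-s)/n}.$$
Here and below $C_K$ denotes constants independent of $m$, $\Phi$ and $\lambda$.

Average this inequality and (b) over $\Lambda_X$. Markov's inequality gives an
element $\gamma\in\Lambda$ such that, simultaneously,
\begin{equation}\label{good}
\int_{\gamma K}A_u^{n-1}\wedge\Omega\leq C_Km^{1-(1-s)/n},\qquad
\int_{\gamma D_1\cap\{u<0\}}\Omega^n\leq3m.
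\end{equation}
As $\ell(\gamma)\geq0$, the volume of $\gamma D_1$ exceeds $3m$. So $u$ vanishes
somewhere in $\gamma D_1$, and the function
$w=e^{-\ell(\gamma)}u\circ\gamma$ belongs to $\mathcal P$. By (a) and
\eqref{good},
$$A_w^n\geq e^{-nL}m\exp(\lambda e^Lw)\,\mu_0,\qquad
\int_KA_w^{n-1}\wedge\Omega\leq C_Km^{1-(1-s)/n}.$$

We now use the pointwise inequality
$$(A_w\wedge\Phi)\,(A_w^{n-1}\wedge\Omega)\geq\tfrac1n\,A_w^n\,(\Omega\wedge\Phi)$$
of \cite{po2}, which is checked by diagonalizing $\Omega$ with respect to $A_w$.
Together with the Cauchy-Schwarz inequality and \eqref{half}, it gives
$$\left(\int A_w\wedge\Phi\right)\left(\int_KA_w^{n-1}\wedge\Omega\right)
\geq\frac{e^{-nL}m}{4n}.$$
Therefore
$$\int\Omega_w\wedge\Phi\geq\int A_w\wedge\Phi\geq C_K^{-1}m^{(1-s)/n}.$$
Since $s<1$, this exceeds $N$ when $m$ is large in terms of $K$ and $N$. \qed

\subsection{Proof of Theorem \ref{main}}
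Assume that $\tM$ is not generically Stein. Proposition~\ref{big} with $N=2$ gives
(1).

Suppose that (3) or (4) fails. Lemma~\ref{deform}, applied to the family
$t\theta$, then gives taming forms with Lee form $t\theta$ for all $t$ near $1$.
This contradicts (1).

For (2), let $t[\theta]\in\mathcal C(M)$. The case $t=0$ is excluded by Vaisman's
theorem \cite{va}. If $t<0$, the Bott-Chern classes of $\eta$ and $-\eta$ are both
pseudoeffective. They then vanish, contrary to Theorem~\ref{nef}. The case
$0<t<1$ is excluded by (1). If $t>1$, apply Proposition~\ref{big} to the LCK form
with Lee class $t[\theta]$ and to $s=1/t$. Its K\"ahler cover is again $\tM$,
which would thus be generically Stein. \qed

\section{Applications}

\subsection{Deformations}
Recall that a metric $\kappa$ is strongly Gauduchon if $\partial\kappa^{n-1}$ is
$\bar\partial$-exact. Balanced metrics are examples. A compact manifold has such a
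metric if and only if it carries no nonzero $d$-exact positive $(1,1)$-current
\cite{po1}. A limit of strongly Gauduchon manifolds need not be strongly Gauduchon
\cite{couv}, so the next statement is not a formal consequence of \cite{go,psy}.

\begin{corollary}
On every sufficiently small deformation of a compact strict LCK manifold, the Lee
class defines a nonzero nef Bott-Chern class. In particular, a strict LCK manifold
is not a limit of balanced or strongly Gauduchon manifolds.
\end{corollary}

\begin{proof}
The LCK form is a $\delta_n$-compatible taming form for all nearby complex
structures. By Theorem~\ref{nef}, the class of $d^c\theta$ is nef and nonzero for
each of them. So it contains a nonzero positive current, which is $d$-exact.
\end{proof}

Deforming the Lee class instead, by means of Lemma~\ref{deform}, we get:

\begin{corollary}
Let $\theta$ be the Lee form of an LCK metric. If $\dim H^2_{\theta'}(M)$ is
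constant for $[\theta']$ near $[\theta]$, then $[\theta]$ lies in the interior of
the cone of nef classes in $H^1(M,\R)$.
\end{corollary}

\subsection{Submanifolds and entire curves}

\begin{corollary}\label{geom}
Let $(M,\omega,\theta)$ be a compact strict LCK manifold for which one of the
properties {\rm(1)--(4)} of Theorem~\ref{main} fails. This is the case, for
instance, if $H^2$ does not jump at $\theta$. Then:
\begin{enumerate}
\item[(i)] every compact K\"ahler submanifold of $M$ is projective;
\item[(ii)] for each compact $K\subset\tM$ there is a proper closed analytic
subset of $\tM$ which contains all nonconstant entire curves with image in $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{main}, Proposition~\ref{big} applies to an LCK form
with K\"ahler cover $\tM$. So, given $K$, there is a quasi-psh function $u$ on
$\tM$ which is strictly psh near $K$. Demailly's regularization \cite{de} gives,
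on a neighbourhood $U$ of $K$, a strictly psh function $u'$ with analytic
singularities and rational coefficient $c>0$. Its poles lie in the set $E$ where
the Lelong number of $u$ is at least some positive constant. By Siu's theorem
\cite{siu}, $E$ is a proper closed analytic subset of $\tM$.

Let $f:\C\to K$ be holomorphic, with image not contained in $E$. Then $u'\circ f$
is subharmonic and bounded above, hence constant. As $u'$ is strictly psh, $f$ is
constant. This proves (ii).

For (i), let $Z$ be a connected K\"ahler submanifold, which we may take of
dimension at least $2$. By \cite{va}, $\theta|_Z$ is exact, so $Z$ lifts to a
compact submanifold of $\tM$. Take $K=Z$. Blow up $Z$, and then resolve the
singularities of $u'$, shrinking $U$ if necessary. On the resulting manifold
$\pi:\widehat U\to U$ there is a compact smooth divisor $Z'$ which maps onto $Z$.
We have $\pi^*dd^cu'=c[\Delta]+\Theta$, where $\Delta$ is a divisor and $\Theta$
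has bounded local potentials and dominates a positive multiple of $\pi^*\Omega$.
Add to $\Theta$ a small rational multiple of the curvature form of a
$\pi$-ample line bundle, and restrict to $Z'$. We obtain a K\"ahler current in a
rational class. So $Z'$ is Moishezon \cite{js}, and therefore so is $Z$. Being
K\"ahler, $Z$ is projective.
\end{proof}

\subsection{Inoue surfaces and Oeljeklaus-Toma manifolds}
The LCK Inoue surfaces and the Oeljeklaus-Toma manifolds with one complex place
are quotients of $\mathbb H^{n-1}\times\C$. On their K\"ahler covers, the
imaginary parts of the coordinates of $\mathbb H^{n-1}$ have level sets with
compact image. Hence the entire curves $\{w\}\times\C$ fill relatively compact
open sets, and conclusion (ii) of Corollary~\ref{geom} fails.

All four properties of Theorem~\ref{main} therefore hold for these manifolds. This
recovers, without computing any cohomology group, the jump of $H^2$, the absence
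of exact LCK forms, and, for the Inoue surfaces, the uniqueness of the Lee class
\cite{ot,ad1} (for Oeljeklaus-Toma manifolds compare \cite{io}).
Theorem~\ref{main} shows that the same rigidity occurs on every compact LCK
manifold whose K\"ahler cover is not generically Stein.

\end{document}
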